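\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}

\title{Specht modules of maximal complexity in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The VIGRE conjecture predicts that the complexity of a Specht module in characteristic $p$ equals its $p$-weight unless its Young diagram is made of $p\times p$ blocks. For $p=2$, we prove that the complexity equals the weight unless the diagram has two consecutive rows of the same even length below which it can be tiled by dominoes.

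As a consequence we get the conjecture in characteristic two for all partitions without repeated even parts and for all rectangles. The proof constructs a nonzero class for the sum of two commuting differentials.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}

The complexity of a module over a finite group is the polynomial rate of growth of its minimal projective resolution. It is also the dimension of the support variety of the module. For the Specht modules $S^\lambda$ of the symmetric group $\Sym_n$ in characteristic $p$, it is not known in general.

Block theory bounds the complexity of $S^\lambda$ from above by the $p$-weight $w$ of $\lambda$. In 2004, the VIGRE Algebra Group at the University of Georgia predicted that this bound is missed only by diagrams made of $p\times p$ blocks. Hemmer \cite{Hem1} treated these exceptional diagrams. The following half of the prediction was left open there, and was posed again in \cite[Section 6]{Hem2}.

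\begin{conj*}
If the Young diagram of $\lambda$ is not made of $p\times p$ blocks, then $S^\lambda$ has complexity $w$.
\end{conj*}

This paper concerns $p=2$. We say that $\lambda$ has a \emph{tiled pair} if there is an index $i$ such that $\lambda_i=\lambda_{i+1}$ is positive and even, and $(\lambda_{i+2},\lambda_{i+3},\dots)$ has empty $2$-core. The last condition means that the part of the diagram below these two rows can be tiled by dominoes. Every nonempty diagram made of $2\times2$ blocks has a tiled pair. Our main result says that the complexity cannot drop without one.

\begin{thm*}[Theorem \ref{thm:main}]
Let $\lambda$ be a partition of $2$-weight $w$, and suppose that $\lambda$ or its conjugate $\lambda'$ has no tiled pair. In characteristic two, the rank variety of $S^\lambda$ over $\langle(1\,2),(3\,4),\dots,(2w-1\ 2w)\rangle$ is the whole affine space of dimension $w$. In particular, $S^\lambda$ has complexity $w$.
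\end{thm*}

\subsection{Earlier work}

Lim proved the conjecture for blocks with abelian defect groups and for a class of $p$-regular partitions \cite{Lim1}, and also for hooks \cite{Lim2}. For $p=2$, all of these are special cases of our theorem.

The theorem places no bound on the weight, on the number of rows or columns, or on the multiplicities of the parts. It applies to a proportion at least $n^{-C}$ of the partitions of $n$, for a constant $C$ (Proposition \ref{prop:count}). By comparison, the $2$-regular partitions form a proportion that is exponentially small in $\sqrt n$.

Several of our tools have a history. The complex of Section \ref{sec:dif} is an exterior version of the resolutions of Frobenius twists due to Friedlander--Suslin \cite{FS} and Troesch \cite{Tro}; see also \cite{Tou}. Cha{\l}upnik \cite{Cha} used rim hooks to compute certain extensions between Frobenius twisted Weyl functors and Schur functors. The schedules of Section \ref{sec:beads} are domino tableaux written on an abacus, and their number of jumps is a form of the spin statistic of \cite{CL,LLT}. What we add is an inequality between this statistic and a second one, the energy, together with a way to turn that inequality into a class at the generic point of a rank variety.

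\subsection{Perspectives and future work}

We do not prove the whole conjecture. Odd primes are not treated. For $p=2$, the theorem says nothing when both $\lambda$ and $\lambda'$ have a tiled pair, as happens for $(4,4,2)$. The class that we construct begins in the lowest possible cohomological degree, and we expect that the remaining cases need classes in intermediate degrees.

\subsection{Outline}

In Section \ref{sec:background} we recall the facts that we use about rank varieties and general linear groups.

Section \ref{sec:beads} is combinatorial and contains the energy inequality. In Section \ref{sec:ext} we convert it into a vanishing range for certain $\Ext$ groups.

In Section \ref{sec:dif} we introduce two commuting differentials. The first one computes these $\Ext$ groups, and their sum tests the Specht module for freeness.

The main theorem is proved in Section \ref{sec:main}. We end in Section \ref{sec:example} with two small examples.

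\section{Background}\label{sec:background}

We fix a partition $\lambda$ of $n$, with $2$-core $\kappa$ and $2$-weight $w$, so that $n=|\kappa|+2w$. The theorem is trivial if $w=0$, so we assume that $w\geq1$. Its conclusions are unaffected by extending the ground field. We therefore work over an algebraically closed field $\F$ of characteristic two containing elements $t_1,\dots,t_w$ that are algebraically independent over $\F_2$.

\subsection{Rank varieties}

Let $u$ be an operator on a vector space $M$ with $u^2=0$, and write $\mH(M,u)=\ker u/\operatorname{im}u$. This space is zero exactly when $M$ is free over $\F[u]/(u^2)$.

Let $\sigma_i=(2i-1\ 2i)$ and $E=\langle\sigma_1,\dots,\sigma_w\rangle$. The \emph{rank variety} of a finite-dimensional $\F E$-module $M$ consists of $0$ and the points $(c_1,\dots,c_w)\in\F^w$ such that
\[
\mH\Bigl(M,\sum_i c_i(1+\sigma_i)\Bigr)\neq0 .
\]
It is closed, it is unchanged by duality, and its dimension is the complexity of $M$ over $E$; see \cite{Car} and \cite[Chapter 5]{Ben}. We also need the following result.

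\begin{lem}[{\cite[Theorem 4.4]{Car}}]\label{lem:carlson}
Let $\mathfrak m$ be the maximal ideal of $R=\F[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2)$, and let $M$ be a finite-dimensional $R$-module. If $u,u'\in\mathfrak m\setminus\mathfrak m^2$ are congruent modulo $\mathfrak m^2$, then $\mH(M,u)=0$ if and only if $\mH(M,u')=0$.
\end{lem}

Complexity does not increase under restriction. It is also at most the $2$-rank of a defect group. For the block of $S^\lambda$, a defect group is a Sylow $2$-subgroup of $\Sym_{2w}$ \cite[Section 6.2]{JK}, and its $2$-rank is $w$. Hence $S^\lambda$ has complexity $w$ as soon as its rank variety over $E$ is $\F^w$.

\subsection{General linear groups}

Fix $N\geq n$, and let $V=\F^N$, $G=GL(V)$ and $\rho=(N-1,\dots,1,0)$. We write $\Delta(\mu)$ and $\nabla(\mu)$ for the Weyl module and the induced module of highest weight $\mu$, and $X^{(1)}$ for the Frobenius twist of $X$. For a finitely supported sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ of non-negative integers, set
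\[
\Lambda^\alpha=\Lambda^{\alpha_0}V\otimes\Lambda^{\alpha_1}V\otimes\cdots .
\]
We use the following standard facts; see \cite[Chapters II.4--II.6 and II.E]{Jan} and \cite{Don}.

\begin{enumerate}
\item[(G1)] The group $\Ext^i_G(\Delta(\mu),\nabla(\nu))$ is $\F$ if $i=0$ and $\mu=\nu$, and is zero otherwise.
\item[(G2)] Tensor products of tilting modules are tilting. The modules $\Lambda^\alpha$ are tilting, and every indecomposable tilting module is a summand of some $\Lambda^\alpha\otimes\det^{-m}$ with $m\geq0$.
\item[(G3)] Let $\mathcal I$ denote derived induction from the Borel subgroup of lower triangular matrices, and let $\gamma$ be a simple root. If $\nu$ is dominant, then $\mathcal I(\nu)=\nabla(\nu)$. If $\langle\nu+\rho,\gamma^\vee\rangle=0$, then $\mathcal I(\nu)=0$. If $\langle\nu+\rho,\gamma^\vee\rangle=-1$, then $\mathcal I(\nu)\cong\mathcal I(\nu+\gamma)[-1]$.
\item[(G4)] If $\Ext^1_G(\nabla(\mu),\nabla(\nu))\neq0$ for partitions $\mu$ and $\nu$, then they have the same $2$-core.
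\end{enumerate}

The Schur functor identifies $S^\lambda$ with $\Hom_G(\Delta(\lambda),V^{\otimes n})$ \cite[Chapter 6]{Gre}. Other conventions give the dual module, which has the same rank variety.

The module $\nabla(\kappa)$ occurs in a good filtration of $V^{\otimes|\kappa|}$, and no other partition of $|\kappa|$ has $2$-core $\kappa$. By (G4), $\nabla(\kappa)$ is a summand of $V^{\otimes|\kappa|}$. In particular it is tilting, and
\begin{equation}\label{eq:S}
S:=\Hom_G\bigl(\Delta(\lambda),V^{\otimes2w}\otimes\nabla(\kappa)\bigr)
\end{equation}
is a direct summand of the restriction of $S^\lambda$ to $E$.

\begin{lem}\label{lem:embed}
Every finite-dimensional rational $G$-module $X$ embeds in a tilting module.
\end{lem}

\begin{proof}
Let $\mathrm{St}=\nabla((2^r-1)\rho)$ be a Steinberg module. It is simple and tilting, and its dual is its twist by a power of the determinant. Choose $r$ so large that $(2^r-1)\rho\pm\nu$ is dominant for all weights $\nu$ of $X$. By the tensor identity and (G3), both $X\otimes\mathrm{St}$ and its dual have good filtrations. Hence $X\otimes\mathrm{St}\otimes\mathrm{St}^*$ is tilting, and it contains $X$.
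\end{proof}

\section{Bead moves}\label{sec:beads}

\subsection{Schedules}

We represent a partition $\mu$ with at most $N$ parts by $N$ beads, placed at the entries of $\mu+\rho$. The even positions form one \emph{runner} and the odd positions form the other. The $2$-core of $\mu$ is obtained by sliding the beads on each runner to the smallest positions of that runner \cite[Section 2.7]{JK}.

Match the beads of $\kappa$ with those of $\lambda$, preserving the runners and the order on each runner. A bead $b$ then has an initial position $a_b$ and a final position $z_b=a_b+2n_b$, where $n_b\geq0$ and $\sum_b n_b=w$.

\begin{defn}
A \emph{schedule} for $\lambda$ assigns to each bead $b$ a set of $n_b$ times in $\{0,1,2,\dots\}$. At each time, the beads to which that time is assigned all move by $+2$ simultaneously. We require the positions of the beads to be distinct after every step.

The \emph{type} of a schedule is the sequence $\alpha$ in which $\alpha_\tau$ is the number of beads moving at time $\tau$. Its \emph{energy} is $e(\alpha)=\sum_\tau\tau\alpha_\tau$.

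A \emph{jump} of $b$ over $c$ occurs when $b$ moves from $x$ to $x+2$ while $c$ stays at $x+1$.
\end{defn}

Beads on the same runner never change order. Beads on different runners change order exactly when one jumps over the other. Let $s$ be the number of pairs of beads whose initial and final orders differ.

Call a jump of $b$ over $c$ \emph{wrong} if $z_b<z_c$. For a fixed pair of beads, wrong jumps alternate with the other jumps, and the last jump is not wrong. Hence
\begin{equation}\label{eq:jumps}
\#\{\text{jumps}\}=s+2\,\#\{\text{wrong jumps}\}.
\end{equation}

A \emph{wait} is a pair $(b,\tau)$ such that $b$ does not move at time $\tau$ but moves later. Its \emph{cost} is the number of later moves of $b$. The $l$th move of a bead takes place at time $l-1$ plus the number of its earlier waits. Setting $e_0=\sum_b\binom{n_b}{2}$, we get
\begin{equation}\label{eq:energy}
e(\alpha)=e_0+\text{the total cost of all waits}.
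\end{equation}

There is exactly one schedule without waits. After $\tau$ steps it has $b$ at $\min(a_b+2\tau,z_b)$, and these positions are indeed distinct. We denote its type by $\alpha^0$. It is the only schedule of energy $e_0$. A bead that is wrongly jumped over has to move later, so this schedule has exactly $s$ jumps.

\begin{lem}\label{lem:pair}
The partition $\lambda$ has a tiled pair if and only if there are beads $b,c$ with $z_c=z_b+1$ and $n_b=n_c\geq1$.
\end{lem}

\begin{proof}
Suppose that such beads exist, and put $a=a_b$. Then $a_c=a+1$. Since $\kappa$ is a core, it has beads at all of $0,\dots,a+1$. The beads starting at $0,\dots,a-1$ are those preceding $b$ or $c$ on their runners. They are therefore exactly the beads that end at positions smaller than $z_b$. So if $c$ and $b$ represent the rows $i$ and $i+1$ of $\lambda$, then $\lambda_i=\lambda_{i+1}=2n_b$. The $a$ smaller beads represent $(\lambda_{i+2},\dots,\lambda_N)$ and slide to $0,\dots,a-1$, so that partition has empty core.

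Conversely, suppose that rows $i$ and $i+1$ form a tiled pair of length $2m$, and put $a=N-i-1$. The $a$ smallest beads slide to $0,\dots,a-1$. The next two beads lie at $a+2m$ and $a+2m+1$, so they slide to $a$ and $a+1$.
\end{proof}

\subsection{The energy inequality}

The next proposition is the only place where the hypothesis of the theorem is used.

\begin{prop}\label{prop:energy}
Suppose that $\lambda$ has no tiled pair. Then every schedule of type $\alpha$ satisfies
\[
\#\{\text{jumps}\}-s\;\leq\;e(\alpha)-e_0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:jumps} and \eqref{eq:energy}, we must show that the total cost of the waits is at least twice the number of wrong jumps.

Consider a wrong jump of $b$ over $c$ at time $\tau$, from $x$ to $x+2$. Since $z_c>z_b\geq x+2$, the pair $(c,\tau)$ is a wait. We call it the wait \emph{used} by the jump. Different wrong jumps use different waits. The cost of this wait is at least two, unless
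\[
z_b=x+2\qquad\text{and}\qquad z_c=x+3 .
\]
In that case the cost is one, and we call the jump \emph{tight}. It suffices to assign an unused wait to each tight jump, injectively.

At a tight jump, both beads have exactly one move left, counting the move at time $\tau$. By Lemma \ref{lem:pair}, $n_b\neq n_c$. Write $\{b,c\}=\{f,g\}$ with $n_f<n_g$. Before time $\tau$ the bead $g$ has made $n_g-1$ moves, so $\tau\geq n_g-1>n_f-1$. Hence $f$ has waited before time $\tau$. We assign to the jump the first wait $(f,\tau')$ of $f$.

\emph{This wait is unused.} Suppose that a bead $h$ jumps wrongly over $f$ at time $\tau'$. At that time $f$ is at $a_f+2\tau'$, so $h$ is at $a_f+2\tau'-1$. Since $h$ has made at most $\tau'$ moves, $a_h\geq a_f-1$. The beads $h$ and $g$ lie on the same runner, and $z_h\leq z_f-1\leq z_g$. Hence $a_h\leq a_g$. Finally,
\[
a_g=z_g-2n_g\leq(z_f+1)-2(n_f+1)=a_f-1 .
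\]
So $a_h=a_g=a_f-1$, which forces $h=g$ and $z_g=z_f+1$. This contradicts $z_h<z_f$.

\emph{The assignment is injective.} We show that a bead $f$ takes part in at most one tight jump. If $f$ is the jumping bead, the jump is its last move. If $f$ is jumped over, the jump is the last move of the bead that ends at $z_f-1$. So each role occurs at most once.

Suppose that both roles occur. The jump over $f$ comes before the last move of $f$, and it leaves a bead permanently at $z_f-1$. But a tight jump by $f$ requires the bead at $z_f-1$ to have a move left. This is a contradiction.
\end{proof}

\section{Extensions by Frobenius twists}\label{sec:ext}

For a finite-dimensional rational $G$-module $X$, set
\[
\cE^i(X)=\Ext^i_G\bigl(\Delta(\lambda),X^{(1)}\otimes\nabla(\kappa)\bigr).
\]
The next lemma, like the definition of a schedule, only requires $\lambda$ to have at most $N$ parts.

\begin{lem}\label{lem:bott}
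The dimension of $\cE^i(\Lambda^\alpha)$ is at most the number of schedules of type $\alpha$ with $i$ jumps. If there is exactly one schedule of type $\alpha$, then equality holds.
\end{lem}

\begin{proof}
Let $\mu$ be a partition with at most $N$ parts. By the tensor identity, $(\Lambda^kV)^{(1)}\otimes\nabla(\mu)$ is an iterated extension, in the derived category, of the objects $\mathcal I(\mu+2\epsilon_I)$. Here $I$ runs over the $k$-element subsets of $\{1,\dots,N\}$, and $\epsilon_I$ is the indicator vector of $I$.

The sequence $\mu+\rho+2\epsilon_I$ records the positions after the beads in $I$ have moved. An entry is smaller than a later entry exactly when the later bead has jumped over the earlier one. Such entries are neighbors in the sequence and differ by one, and different jumps involve disjoint pairs of entries. Exchanging each of these pairs gives a weakly decreasing sequence.

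We now apply (G3). If two entries coincide, then $\mathcal I(\mu+2\epsilon_I)=0$. Otherwise the sorted sequence is $\nu+\rho$ for a partition $\nu$, and
\[
\mathcal I(\mu+2\epsilon_I)\cong\nabla(\nu)[-j],
\]
where $j$ is the number of jumps.

Start from $\mu=\kappa$ and repeat this for $k=\alpha_0,\alpha_1,\dots$. This expresses $(\Lambda^\alpha)^{(1)}\otimes\nabla(\kappa)$ as an iterated extension of objects $\nabla(\nu)[-j]$. Those with $\nu=\lambda$ are indexed by the schedules of type $\alpha$, with $j$ the total number of jumps. The lemma follows from (G1).
\end{proof}

\begin{prop}\label{prop:ext}
The groups $\cE^i$ have the following properties.
\begin{enumerate}
\item[(i)] $\cE^i(X)=0$ for all $X$ and all $i<s$.
\item[(ii)] $\cE^s(\Lambda^{\alpha^0})\cong\F$, and every injective $G$-map $\Lambda^{\alpha^0}\to X$ induces an injection on $\cE^s$.
\item[(iii)] If $\lambda$ has no tiled pair, then $\cE^i(\Lambda^\alpha)=0$ whenever $i-s>e(\alpha)-e_0$.
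\end{enumerate}
\end{prop}

\begin{proof}
For (i), first let $X=\Lambda^\alpha\otimes\det^{-m}$. Then $\cE^i(X)$ is the group $\cE^i(\Lambda^\alpha)$ for the partition $\lambda+(2m,\dots,2m)$. The beads of this partition are those of $\lambda$ translated by $2m$, so it has the same core and the same number $s$. By \eqref{eq:jumps} and Lemma \ref{lem:bott}, the group vanishes for $i<s$. By (G2), statement (i) therefore holds for all tilting modules.

For general $X$, Lemma \ref{lem:embed} gives an exact sequence $0\to X\to T\to Q\to0$ with $T$ tilting. For $i<s$, the group $\cE^i(X)$ is then a quotient of $\cE^{i-1}(Q)$. Induction on $i$ proves (i).

The first assertion of (ii) follows from Lemma \ref{lem:bott}. The second follows from (i), applied to the cokernel of the map. Statement (iii) follows from Lemma \ref{lem:bott} and Proposition \ref{prop:energy}.
\end{proof}

\section{Two commuting differentials}\label{sec:dif}

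\subsection{Construction}

Let $x,y$ be a basis of $\F^2$, and let $\eta$ be the operator $x\mapsto y\mapsto0$. Let $U$ be a vector space with trivial $G$-action and with an endomorphism $t$. We grade
\[
K(U)=\Lambda^{2w}(V\otimes U\otimes\F^2)
\]
by the number of factors $y$, and call this grading the \emph{degree}.

The operators $1+c\eta$ and $1+c\,t\eta$, for $c\in\F$, induce two commuting actions of the additive group on $K(U)$. Let $d$ be the coefficient of $c$ in the first action, and let $\theta$ be the coefficient of $c^2$ in the second. These maps commute with $G$, are natural in $(U,t)$, and have degrees $1$ and $2$. The coefficients of an additive group action multiply as divided powers, and $\binom21$ and $\binom42$ are even. Hence
\[
d^2=\theta^2=0,\qquad d\theta=\theta d .
\]
So the \emph{total differential} $D=d+\theta$ also squares to zero. We use the same letters for the induced operators on
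\[
C(U)=\Hom_G\bigl(\Delta(\lambda),K(U)\otimes\nabla(\kappa)\bigr).
\]

\begin{lem}\label{lem:cartier}
There are isomorphisms
\[
\mH^{w+i}(C(U),d)\cong\Ext_G^i\bigl(\Delta(\lambda),\Lambda^w(V\otimes U)^{(1)}\otimes\nabla(\kappa)\bigr)
\]
for all $i\in\mathbb Z$, natural in $U$.
\end{lem}

\begin{proof}
Put $Z=V\otimes U$. On the full exterior algebra $\Lambda(Z\otimes\F^2)$, the map $d$ is the derivation given by $zx\mapsto zy\mapsto0$. The assignment $z\mapsto[zx\wedge zy]$ is Frobenius semilinear. It is also additive, because the cross terms add up to $d(zx\wedge z'x)$. It therefore extends to a natural algebra map from $\Lambda(Z)^{(1)}$ to the cohomology.

This map is an isomorphism when $\dim Z=1$, and hence for all $Z$ by the K\"unneth formula. So $(K(U),d)$ has cohomology only in degree $w$, where it is $\Lambda^w(Z)^{(1)}$.

The terms of $K(U)\otimes\nabla(\kappa)$ are direct sums of tilting modules. By (G1) they are acyclic for $\Hom_G(\Delta(\lambda),-)$, and the lemma follows.
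\end{proof}

\subsection{Relation to the Specht module}

Take $U=\F^w$ and $t=\mathrm{diag}(t_1,\dots,t_w)$. The diagonal torus of $GL(U)$ commutes with $d$ and $\theta$. Let $\overline C$ be its weight space of weight $(2,\dots,2)$ in $C(U)$. Thus
\[
\overline C=\Hom_G\bigl(\Delta(\lambda),L^{\otimes w}\otimes\nabla(\kappa)\bigr),\qquad L=\Lambda^2(V\otimes\F^2).
\]
The $(1,\dots,1)$-weight space of $\Lambda^w(V\otimes U)$ is $V^{\otimes w}$, so Lemma \ref{lem:cartier} gives
\begin{equation}\label{eq:Cbar}
\mH^{w+i}(\overline C,d)\cong\cE^i(V^{\otimes w}).
\end{equation}

\begin{prop}\label{prop:specht}
If $\mH(\overline C,D)\neq0$, then $(t_1^{-2},\dots,t_w^{-2})$ lies in the rank variety of $S^\lambda$ over $E$.
\end{prop}

\begin{proof}
The graded pieces of $L$ are $L^0=\Lambda^2V$, $L^1=V\otimes V$ and $L^2=\Lambda^2V$. On $L$, the operator $1+c\eta$ acts as $1+c\,d+c^2\xi$. Here $d$ consists of the antisymmetrization $\iota\colon L^0\to L^1$ and the multiplication $\pi\colon L^1\to L^2$, and $\xi\colon L^0\to L^2$ is the identity of $\Lambda^2V$. We have $\pi\iota=0$ and $\iota\xi^{-1}\pi=1+\sigma$, where $\sigma$ is the flip of $V\otimes V$.

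Write $d_i$ and $\xi_i$ for these operators on the $i$th factor of $L^{\otimes w}$. They commute and square to zero, and
\[
D=\sum_i(d_i+t_i^2\xi_i)+\sum_{i<j}t_it_j\,d_id_j .
\]
Let $D'=\sum_i(d_i+t_i^2\xi_i)$. By Lemma \ref{lem:carlson}, $\mH(\overline C,D')\neq0$.

For $a\in\F^\times$, consider the differential $\delta=d+a\xi$ on $L$. There is a decomposition of $G$-modules
\[
L=\bigl(L^0\oplus\delta L^0\bigr)\oplus\bigl\{v+a^{-1}\xi^{-1}\pi v\;:\;v\in L^1\bigr\}.
\]
Both summands are stable under $\delta$. The first has a $G$-equivariant contracting homotopy. The second is isomorphic to $V\otimes V$ with the differential $a^{-1}(1+\sigma)$.

Now take the tensor product of these decompositions for $a=t_1^2,\dots,t_w^2$. We get
\[
\mH(\overline C,D')\cong\mH\Bigl(S,\sum_it_i^{-2}(1+\sigma_i)\Bigr),
\]
with $S$ as in \eqref{eq:S}. Since $S$ is a summand of the restriction of $S^\lambda$ to $E$, this proves the proposition.
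\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{A cycle for the total differential}

Take $U=\F[t]$, with $t$ acting by multiplication. The powers of $t$ give $C(U)$ a second grading. For the pair (degree, $t$-degree), the operators $d$ and $\theta$ have bidegrees $(1,0)$ and $(2,2)$.

The module $\Lambda^w(V\otimes\F[t])$ is the direct sum of the $\Lambda^\alpha$ with $\sum_\tau\alpha_\tau=w$, and the summand $\Lambda^\alpha$ has $t$-degree $e(\alpha)$. The isomorphism of Lemma \ref{lem:cartier} doubles $t$-degrees, so
\begin{equation}\label{eq:bigraded}
\mH^{w+i,\,2e}\bigl(C(\F[t]),d\bigr)\cong\bigoplus_{\alpha:\ e(\alpha)=e}\cE^i(\Lambda^\alpha).
\end{equation}
Let $v_0$ be a $d$-cocycle of bidegree $(w+s,2e_0)$ that represents a generator of $\cE^s(\Lambda^{\alpha^0})$.

\begin{lem}\label{lem:cycle}
If $\lambda$ has no tiled pair, then there is an element $v\in C(\F[t])$ with $Dv=0$ whose component of lowest degree is $v_0$.
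\end{lem}

\begin{proof}
For $r\geq1$, we construct elements $v_r$ of bidegree $(w+s+r,\,2e_0+2r)$ such that $dv_r=\theta v_{r-1}$.

Suppose that $v_{r-1}$ has been found, and set $v_{-1}=0$. Then
\[
d\theta v_{r-1}=\theta dv_{r-1}=\theta^2v_{r-2}=0 .
\]
So $\theta v_{r-1}$ is a cocycle of bidegree $(w+s+r+1,\,2e_0+2r)$. By \eqref{eq:bigraded} and Proposition \ref{prop:ext}(iii), the cohomology in this bidegree is zero. Hence $v_r$ exists.

Degrees are at most $2w$, so $v_r=0$ for large $r$. The finite sum $v=\sum_rv_r$ has the required properties.
\end{proof}

\subsection{Evaluation at the generic point}

Evaluation at $t_1,\dots,t_w$ is a map $\F[t]\to\F^w$ that commutes with $t$. Composing the induced map with the projection onto the weight space gives
\[
\mathrm{ev}\colon C(\F[t])\longrightarrow\overline C .
\]
This map preserves the degree and commutes with $d$ and $\theta$.

\begin{lem}\label{lem:ev}
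The class of $\mathrm{ev}(v_0)$ in $\mH^{w+s}(\overline C,d)$ is nonzero.
\end{lem}

\begin{proof}
By the naturality in Lemma \ref{lem:cartier}, this class is the image of a generator under the map $\cE^s(\Lambda^{\alpha^0})\to\cE^s(V^{\otimes w})$ induced by
\[
j=\sum_\phi t_1^{\phi(1)}\cdots t_w^{\phi(w)}\,\iota_\phi\colon\ \Lambda^{\alpha^0}\longrightarrow V^{\otimes w}.
\]
Here $\phi$ runs over the functions $\{1,\dots,w\}\to\{0,1,2,\dots\}$ that take each value $\tau$ exactly $\alpha^0_\tau$ times. The map $\iota_\phi$ antisymmetrizes the factor $\Lambda^{\alpha^0_\tau}V$ into the tensor positions $\phi^{-1}(\tau)$.

Each $\iota_\phi$ is injective and defined over $\F_2$, and the monomials in the sum are distinct. Let $\phi$ give the lexicographically largest monomial, and choose a nonzero maximal minor of $\iota_\phi$. The corresponding minor of $j$ is a polynomial in $t_1,\dots,t_w$ over $\F_2$ with nonzero leading term. Since the $t_i$ are algebraically independent, $j$ is injective. Now apply Proposition \ref{prop:ext}(ii).
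\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\lambda$ or $\lambda'$ has no tiled pair. Then the rank variety of $S^\lambda$ over $E$ is $\F^w$, and $S^\lambda$ has complexity $w$.
\end{thm}

\begin{proof}
In characteristic two, $S^{\lambda'}$ is the dual of $S^\lambda$. So we may assume that $\lambda$ has no tiled pair. Let $v$ be as in Lemma \ref{lem:cycle}. Then $\mathrm{ev}(v)$ is a $D$-cycle in $\overline C$, and we claim that it is not a boundary.

Suppose that $\mathrm{ev}(v)=Du$, and write $u_m$ for the component of $u$ of degree $m$. Assume that the lowest nonzero component has degree $m<w+s-1$. Then $du_m=0$. By \eqref{eq:Cbar} and Proposition \ref{prop:ext}(i), we have $u_m=du'$ for some $u'$ of degree $m-1$. Replacing $u$ by $u+Du'$ removes this component and does not change $Du$.

After finitely many such steps, $u$ has no components of degree less than $w+s-1$. Comparing components of degree $w+s$ gives $\mathrm{ev}(v_0)=du_{w+s-1}$. This contradicts Lemma \ref{lem:ev}, and proves the claim.

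By Proposition \ref{prop:specht}, the rank variety contains $(t_1^{-2},\dots,t_w^{-2})$. The variety is closed and defined over $\F_2$, and the coordinates of this point are algebraically independent over $\F_2$. Hence it is all of $\F^w$. As recalled in Section \ref{sec:background}, this implies that the complexity is $w$.
\end{proof}

\subsection{Consequences}

\begin{cor}
In characteristic two, $S^\lambda$ has complexity $w$ in each of the following cases.
\begin{enumerate}
\item[(i)] One of $\lambda$ and $\lambda'$ has no repeated even part.
\item[(ii)] The diagram of $\lambda$ is a rectangle that is not made of $2\times2$ blocks.
\end{enumerate}
\end{cor}

\begin{proof}
A tiled pair is a repeated even part, which gives (i). In case (ii) one side of the rectangle is odd, so all parts of $\lambda$ or of $\lambda'$ are odd.
\end{proof}

Finally, we estimate how many partitions the theorem covers. Let $P(n)$ denote the number of partitions of $n$.

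\begin{prop}\label{prop:count}
There is a constant $C$ such that, for all large $n$, at least $n^{-C}P(n)$ partitions of $n$ have no tiled pair.
\end{prop}

\begin{proof}
Consider the partitions of $n$ with core $\emptyset$ or $(1)$, so that $w=\lfloor n/2\rfloor$. Listing the numbers $n_b$ on each runner, starting from the largest position, identifies them with the pairs of partitions $(\mu,\nu)$ of total size $w$. Beads that are adjacent in the core have indices differing by at most two in these lists. By Lemma \ref{lem:pair}, there is no tiled pair if $\mu_{j+2}>\nu_j$ whenever $\nu_j>0$.

Let $\ell=\lceil2\sqrt w\log w\rceil$ and $u=w-4\ell$. Take partitions $\nu\subseteq\gamma$ of total size $u$, such that $\gamma$ has fewer than $\ell$ rows and fewer than $\ell$ columns. Then
\[
\mu=(2\ell,\ell,\gamma_1+1,\dots,\gamma_\ell+1)
\]
gives a pair $(\mu,\nu)$ as above. Different pairs $(\gamma,\nu)$ give different partitions of $n$.

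Let $P_2(u)$ be the number of all pairs of partitions of total size $u$. By MacMahon's formula for plane partitions with two rows, the number of nested pairs is $P_2(u)-P_2(u-1)$. This difference is nondecreasing in $u$, because $\prod_{i\geq2}(1-q^i)^{-2}$ has non-negative coefficients. It is therefore at least $P_2(u)/(u+1)$. Deleting the first row or column of $\gamma$ shows that at most $2uP_2(u-\ell)$ pairs violate the bounds on $\gamma$.

We now use the classical estimates \cite[Chapter 6]{And}
\[
P_2(u)\asymp u^{-5/4}\exp(c\sqrt u),\qquad P(n)=O\bigl(\exp(c\sqrt{n/2})\bigr),\qquad c=2\pi/\sqrt3 .
\]
They give $P_2(u-\ell)/P_2(u)=O(w^{-3})$, so at least $P_2(u)/(2u+2)$ pairs remain for large $n$. They also show that $P(n)/P_2(u)$ is bounded by a power of $n$.
\end{proof}

\section{Example: two squares}\label{sec:example}

In this section we omit the beads of the empty rows, which never move.

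First let $\lambda=(3,3,3)$, so that $\kappa=(1)$ and $w=4$. The beads travel as
\[
0\to4,\qquad1\to3,\qquad3\to5 ,
\]
and $s=e_0=1$. In the schedule without waits, all three beads move at time $0$. The even bead then jumps over position $3$ at time $1$.

Now delay the bead starting at $1$ until time $1$, and delay the second move of the even bead until time $2$. The new schedule has three jumps and energy $3$. So equality can occur in Proposition \ref{prop:energy} with positive excess energy.

Theorem \ref{thm:main} shows that the rank variety of $S^{(3,3,3)}$ over $E$ is $\F^4$. In particular, the module is not projective over the subgroup generated by a transposition, although its ordinary character vanishes on every odd permutation. The same holds for all larger squares with odd side.

Next let $\lambda=(2,2)$, which has a tiled pair. The beads travel as $0\to2$ and $1\to3$, and $s=e_0=0$. Moving the first bead at time $0$ and the second at time $1$ gives two jumps at energy $1$. So Proposition \ref{prop:energy} fails.

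The conclusion of Theorem \ref{thm:main} about the rank variety fails as well. The module $S^{(2,2)}$ is two-dimensional, and $\sigma_1$ and $\sigma_2$ act on it by the same nontrivial involution. Its rank variety over $E$ is therefore the line $c_1+c_2=0$.

\end{document}
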